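\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Hyp}{\mathcal H}
\newcommand{\Cent}{\mathcal C}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cl}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Robustly trivial centralizers of hyperbolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\alpha\in(0,1)$, the flows in a $C^{1+\alpha}$-open and $C^\infty$-dense set of Axiom~A flows without cycles commute with no $C^1$-diffeomorphism besides their own time-$t$ maps. This holds in every dimension $\ge2$, requires no sink or source, and includes transitive Anosov flows. On the $2$-sphere it fails with ``$C^1$-open'' in place of ``$C^{1+\alpha}$-open'', and it fails for bi-Lipschitz symmetries. For Anosov flows and on hyperbolic attractors more is true: on a $C^1$-open and $C^\infty$-dense set, every commuting homeomorphism is a time-$t$ map.
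\end{abstract}

\subjclass[2020]{37D20, 37C10, 37C20}
\maketitle
\tableofcontents

\section{Introduction}
Every flow commutes with its own time-$t$ maps. In the spirit of Smale's twelfth problem \cite{Smale}, one asks whether a typical flow has any further symmetry. Here ``typical'' may refer to a dense set, a residual set, or an open dense set. Our main result, Theorem~\ref{t.main}, shows that hyperbolic flows typically have none, in the strongest of these senses.

\begin{definition}
Let $M$ be a closed connected smooth manifold with $\dim M\ge2$, and let $X$ be a vector field on $M$ with flow $\varphi^t$. The \emph{$C^k$-centralizer} $\Cent^k(X)$ is the group of $C^k$-diffeomorphisms $g$ of $M$ (homeomorphisms if $k=0$) with $g\circ\varphi^t=\varphi^t\circ g$ for all $t$. It is \emph{trivial} if it equals $\{\varphi^t\mid t\in\R\}$. Regularity and closeness of flows always refer to their vector fields.
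\end{definition}

\subsection{Centralizers in discrete time}
Kopell \cite{Kopell} found an open dense set of $C^r$ circle diffeomorphisms, $r\ge2$, with trivial centralizer. Palis and Yoccoz \cite{PY} treated $C^\infty$ Axiom~A diffeomorphisms with strong transversality. They obtained a residual set in general, and an open dense set when there is a periodic sink or source. Fisher \cite{Fisher} relaxed strong transversality to the absence of cycles, and Rocha and Varandas \cite{RV} proved generic triviality on basic sets. In the $C^1$-topology, trivial centralizers are generic \cite{BCW}, but they contain no open dense set \cite{BCVW}.

\subsection{Centralizers in continuous time}
Much of the work on flows concerns commuting \emph{flows}; see \cite{Sad,LOS,FH22}. Such results do not exclude isolated symmetries. For commuting diffeomorphisms, Obata \cite{Obata} proved, among other things, that a $C^1$-generic Axiom~A vector field has trivial $C^1$-centralizer. Barthelm\'e and Gogolev \cite{BG} obtained triviality up to finite index for transitive Anosov $3$-flows other than constant-roof suspensions.

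The closest earlier work is that of Bakker, Fisher and Hasselblatt \cite{BFH}. They consider $C^\infty$ Axiom~A flows without cycles that are not transitive Anosov. They show that the $C^\infty$-centralizer is trivial on a residual set, and on an open dense set if $\dim M=3$ or if there is a fixed or periodic sink or source. For commuting homeomorphisms they prove discreteness results under weak expansivity assumptions.

\subsection{Homeomorphisms and diffeomorphisms commuting with hyperbolic flows}
Our first result passes from discreteness to triviality in the topological category. Attractors are understood to be transitive.

\begin{theorem}\label{t.top}
Let $r\in\{1,2,\dots,\infty\}$.
\begin{enumerate}
\item A $C^1$-open and $C^r$-dense set of $C^r$ Anosov vector fields on $M$, transitive or not, has trivial $C^0$-centralizer.
\item Let $\Lambda$ be a hyperbolic attractor of a $C^r$ vector field $X$. For a $C^1$-open and $C^r$-dense set of $Y$ in a $C^1$-neighborhood of $X$, every homeomorphism of the continuation $\Lambda_Y$ that commutes with the flow of $Y$ is the restriction of a time-$t$ map.
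\end{enumerate}
\end{theorem}

This has no counterpart in discrete time, where structural stability makes the $C^0$-centralizer of an Anosov diffeomorphism locally constant up to conjugacy. The symmetries of an Anosov flow persist as orbit equivalences, but Theorem~\ref{t.top} shows that they typically do not persist as conjugacies.

\begin{notation}
$\Hyp^r(M)$ is the set of all $C^r$ vector fields on $M$ that satisfy Axiom~A, with hyperbolic fixed points allowed, and have no cycles.
\end{notation}

\begin{theorem}\label{t.main}
For each $\alpha\in(0,1)$ there is an open set $\mathcal U\subset\Hyp^{1+\alpha}(M)$ such that $\Cent^1(X)$ is trivial for all $X\in\mathcal U$ and $\mathcal U\cap\Hyp^\infty(M)$ is $C^\infty$-dense in $\Hyp^\infty(M)$.

In particular, for $r\in\{2,3,\dots,\infty\}$ the $C^1$-centralizer is trivial on an open and dense subset of $\Hyp^r(M)$.
\end{theorem}

The last assertion also follows for noninteger $r>1$, within the $C^r$-closure of the smooth vector fields. Compared with \cite{BFH}, the set is open and dense in all cases, no hyperbolic flows are excluded, the flow may have finite regularity, and the symmetry need only be $C^1$. Neither regularity threshold can be lowered in general.

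\begin{theorem}[Sharpness]\label{t.sharp}
There is a nonempty open set $\mathcal N\subset\Hyp^1(S^2)$ such that
\begin{enumerate}
\item the $C^\infty$ vector fields that commute with an effective $C^\infty$ circle action are $C^1$-dense in $\mathcal N$;
\item every $C^2$ vector field in $\mathcal N$ commutes with a bi-Lipschitz homeomorphism that is not a time-$t$ map.
\end{enumerate}
\end{theorem}

In the arXiv version of \cite{BFH}, the dense set obtained in the presence of a sink or source is stated to be $C^1$-open. By Theorem~\ref{t.sharp} this cannot hold on $S^2$, and Theorem~\ref{t.main} provides the correct substitute. We do not decide whether $C^1$-openness holds when $\dim M\ge3$, and we do not address Smale's question for flows that are not hyperbolic.

Section~\ref{s.top} proves Theorem~\ref{t.top} by means of the temporal distance function. Its use to constrain conjugacies is familiar from the work of Gogolev and Rodriguez Hertz \cite{GRH}. Section~\ref{s.main} proves Theorems~\ref{t.main} and~\ref{t.sharp}.

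\section{Background}
We refer to \cite{FH} for the standard theory. The strong stable and unstable manifolds of $x$ are $W^s(x)$ and $W^u(x)$. Their saturations by the flow are $W^{cs}(x)$ and $W^{cu}(x)$, and the tangent spaces are $E^s(x)$, $E^{cu}(x)$, and so on. The orbit of $x$ is $\Oc(x)$. When $X_n\to X$, a subscript $n$ marks the continuation of an object to $X_n$.

The set $\Hyp^1(M)$ is open. For $X\in\Hyp^1(M)$ the nonwandering set is a finite union of basic sets; these persist under perturbation, and no new ones appear. A basic set is \emph{trivial} if it is a single orbit. The basins of the attractors are open and have dense union, and likewise for the repellers. An attractor $A$ contains the unstable manifolds of its points. If $p\in A$ is fixed or periodic, then $W^{cs}(p)$ is dense in the basin $W^s(A)$, and $W^s(p)\cap A$ is uncountable unless $A$ is trivial. A basic set of a $C^2$ flow that has nonempty interior is all of $M$ \cite{BR}.

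Let $\Lambda$ be a nontrivial hyperbolic attractor, or let $\Lambda=M$ and the flow be Anosov. In an adapted metric the following hold, with constants $0<\eta\ll\delta$ and $C,\kappa>0$ that are uniform on a $C^1$-neighborhood of $X$.

\begin{enumerate}[label=(H\arabic*)]
\item The closed disks $W^s_\delta(x)$, for $x$ near $\Lambda$, and $W^u_\delta(y)$, for $y\in\Lambda$, vary continuously in the $C^1$-topology with the point and the vector field. For $t\ge0$ they are contracted by the factor $e^{-\kappa t}$ under $\varphi^t$ and $\varphi^{-t}$, respectively.
\item\label{H.bracket} If $y\in\Lambda$ and $d(x,y)<\eta$, there is a unique $\Delta(x,y)\in[-\delta,\delta]$, the \emph{temporal distance}, such that $W^s_\delta(\varphi^{\Delta(x,y)}x)$ meets $W^u_\delta(y)$. The intersection is one point $[x,y]\in\Lambda$. Both $\Delta$ and $[\cdot,\cdot]$ are continuous in $(x,y,X)$, and they are equivariant under the flow as long as the two points remain $\eta$-close. They are H\"older continuous in $(x,y)$.\footnote{If two pairs are $e^{-ct}$-close, with $c$ large, then the orbits of their brackets stay close during $[-t,t]$. After a small time shift they are therefore exponentially close during $[-t/2,t/2]$. Comparing them at time $-t/2$ shows that the shift is exponentially small. Comparing them at time $t/2$ then shows the same for the difference of the temporal distances.}
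\item\label{H.exp} If $x,y\in\Lambda$ and $d(\varphi^tx,\varphi^ty)\le\delta$ for all $t$, then $y=\varphi^\tau x$ with $|\tau|\le Cd(x,y)$.
\item\label{H.stab} There are orbit equivalences $H_Y\colon\Lambda\to\Lambda_Y$, continuous in $Y$, with $H_X=\id$. By Lipschitz shadowing \cite[\S1.5]{Pilyugin} and expansivity, $H_Y(x)$ lies within $C\|Y-X\|_{C^0}$ of the arc $\varphi^{[-\delta,\delta]}(x)$.
\end{enumerate}

A commuting homeomorphism is uniformly continuous. It therefore maps strong leaves to strong leaves, continuously in the leaf topology. We will have no control over its modulus of continuity, and we use connectedness instead.

\begin{lemma}[Continuation]\label{l.cont}
Let $g$ be a homeomorphism of $\Lambda$, or of $M$ with $g(\Lambda)=\Lambda$, that commutes with the flow. Let $Z$ be a connected set of pairs $(x,y)$ in its domain with $y\in\Lambda$, $d(x,y)<\eta$ and $d(gx,gy)<\eta$. Suppose that $x\in W^s_\delta(y)$ and $gx\in W^s_\delta(gy)$ for one pair in $Z$. Then all pairs in $Z$ satisfy
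\begin{equation}\label{e.cont}
g[x,y]=[gx,gy]\quad\text{and}\quad\Delta(gx,gy)=\Delta(x,y).
\end{equation}
\end{lemma}

\begin{proof}
For the given pair the brackets are $y$ and $gy$, and both temporal distances vanish. Condition \eqref{e.cont} is closed, so it suffices to show that it is open.

Put $z=g[x,y]$ and $z'=[gx,gy]$. Both points are backward asymptotic to $gy$. They are forward asymptotic to $\varphi^{\Delta(x,y)}gx$ and $\varphi^{\Delta(gx,gy)}gx$, respectively. These convergences are uniform in $(x,y)$. Hence, near a pair that satisfies \eqref{e.cont}, $\sup_td(\varphi^tz,\varphi^tz')$ is small, and \ref{H.exp} gives $z'=\varphi^\tau z$ with $\tau$ small. The backward asymptotics force $\tau=0$, and the forward asymptotics then force the temporal distances to agree.
\end{proof}

Our transversality arguments involve functions that are only H\"older continuous.

\begin{lemma}[Dimension count]\label{l.count}
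Let $\mathcal V$ be a Fr\'echet space and $\Xi$ a $\sigma$-compact subset of a $k$-manifold. Let $\Phi\colon\Xi\times\mathcal V\to\R^N$ be continuous, locally $\gamma$-H\"older in the first variable and affine in the second. If $N>k/\gamma$, then for a residual set of $\rho\in\mathcal V$ we have $\Phi(\xi,\rho)\ne0$ at every $\xi$ for which $\Phi(\xi,\cdot)$ is onto.
\end{lemma}

\begin{proof}
The set of these $\xi$ is a countable union of compact sets $K$ on each of which the linear part of $\Phi(\xi,\cdot)$ is an isomorphism on a fixed $N$-dimensional subspace $\mathcal W$. The set of $\rho$ with $0\in\Phi(K,\rho)$ is closed. It meets each coset of $\mathcal W$ in a $\gamma$-H\"older image of $K$, whose Hausdorff dimension is at most $k/\gamma<N$. So it is nowhere dense.
\end{proof}

\section{Centralizers for Anosov flows and hyperbolic attractors}\label{s.top}
This section proves Theorem~\ref{t.top}. Its second part is obvious for trivial attractors, so let $\Lambda$ be as in (H1)--(H4). We first show that after a generic time change the temporal distance satisfies few identities near a periodic orbit. We then deduce that the symmetries of nearby flows are close to time-$t$ maps.

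Let $p\in\Lambda$ have least period $T$, and put $F=\varphi^T$ and $S=W^s(p)\cap\Lambda$. Fix $r_0\ll\eta$, independent of $p$, and let
\[
B^u=W^u_{r_0}(p),\qquad B^s=W^s_{r_0}(p)\cap\Lambda .
\]
Let $\mathcal E$ be the free abelian group on the orbits of $F\times F$ in $(W^u(p)\smallsetminus\{p\})\times(S\smallsetminus\{p\})$. Write $\cl xy$ for the generator given by $(x,y)$, and set $\cl xy=0$ if $x=p$ or $y=p$.

For large $m$ the number $\Delta(F^{-m}x,F^my)$ is defined. It is unchanged when $(x,y)$ is replaced by $(Fx,Fy)$, and it vanishes if $x=p$ or $y=p$. So we may call $\sum c_i\cl{x_i}{y_i}\in\mathcal E$ \emph{null} if
\[
\sum c_i\,\Delta(F^{-m}x_i,F^my_i)=0\quad\text{for all large }m.
\]

\begin{definition}
$X$ is \emph{nondegenerate at $p$} if there are an integer $d_0\ge1$ and countable $F$-invariant sets $Q^u\subset W^u(p)$ and $Q^s\subset S$, each containing $p$ and infinitely many $F$-orbits, with the following property. Whenever $P^u\subset W^u(p)$ and $P^s\subset S$ are finite, the null combinations of the $\cl xy$ with $(x,y)\in P^u\times P^s$ form a group of rank at most
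\[
d_0\big(\#(P^u\smallsetminus Q^u)+\#(P^s\smallsetminus Q^s)\big).
\]
\end{definition}

Let $X$ be smooth, let $\rho\in C^\infty(M)$ be near $1$, and let $\psi^t$ be the flow of $X/\rho$. Put
\[
I^\pm(a,b)=\int_{\pm t\ge0}\big(\rho(\varphi^ta)-\rho(\varphi^tb)\big)\,dt .
\]
If $a\in W^s(b)$, then $\psi^{I^+(a,b)}a$ lies on the strong stable manifold of $b$ for $\psi$. If $a\in W^u(b)$, then $\psi^{-I^-(a,b)}a$ lies on the strong unstable one. Taking $b=p$ identifies $W^u(p)$, $S$ and $F$ with their counterparts for $\psi$.

Now let $x\in B^u$, $y\in B^s$, $z=[x,y]$ and $\Delta=\Delta(x,y)$. Adding the time shifts around the quadrilateral $p,y,z,x$ shows that the temporal distance for $\psi$ of the corresponding points is
\begin{equation}\label{e.timechange}
\Delta^\rho(x,y)=\int_0^\Delta\rho(\varphi^tx)\,dt+I^-(x,p)+I^+(y,p)-I^-(z,y)-I^+(z,\varphi^\Delta x).
\end{equation}
We regard this as a linear functional of $\rho\in C^\infty(M)$. It is $\gamma$-H\"older in $(x,y)$ with $\gamma$ independent of $\rho$. This follows from \ref{H.bracket} on splitting the integrals at a time proportional to the logarithm of the distance between two pairs.

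\begin{lemma}\label{l.indep}
If $\cl{x_1}{y_1},\dots,\cl{x_N}{y_N}$ are distinct generators, then for all large $m$ the functionals $\rho\mapsto\Delta^\rho(F^{-m}x_i,F^my_i)$ are linearly independent.
\end{lemma}

\begin{proof}
Let $U_2$ be a compact neighborhood of $\Oc(p)$ that contains no other full orbit, and let $U_1$ be an open neighborhood of $\Oc(p)$ with $\overline{U_1}\subset\operatorname{int}U_2$. By compactness there is an open neighborhood $U_0$ of $\Oc(p)$ such that any orbit segment in $U_2$ with both endpoints in $U_0$ lies in $U_1$.

After shifting $m$ we may assume that all $x_i\in B^u$ and $y_i\in B^s$ are very close to $p$. By equivariance the functionals equal $\Delta^\rho(F^{-k}x_i,y_i)$ with $k=2m$.

The curves $t\mapsto(\varphi^ty_i,\varphi^tx_i)$ are pairwise disjoint and closed in $(M\smallsetminus\Oc(p))^2$. So there are smooth $\beta,\beta'\ge0$, supported in $U_0\smallsetminus\Oc(p)$, with $\beta(y_1)\beta'(x_1)>0$ and
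\[
\beta(\varphi^ty_i)\beta'(\varphi^tx_i)=0\quad\text{for all $t\in\R$ and $i\ne1$.}
\]
Define
\[
\rho_k(\zeta)=\begin{cases}\beta(\zeta)\beta'(F^k\zeta)&\text{if }\varphi^{[0,kT]}(\zeta)\subset U_2,\\0&\text{otherwise.}\end{cases}
\]
By the choice of $U_0$ this function is smooth, and
\begin{equation}\label{e.bowen}
|\rho_k(\zeta)-\rho_k(\zeta')|\le C'\max_{0\le t\le kT}d(\varphi^t\zeta,\varphi^t\zeta')
\end{equation}
with $C'$ independent of $k$.

Evaluate \eqref{e.timechange} at $\rho_k$ and $(F^{-k}x_i,y_i)$. The first three terms vanish for large $k$, because $\beta$ and $\beta'$ vanish near $\Oc(p)$. The bracket $z_k=[F^{-k}x_i,y_i]$ tends to $y_i$, while $F^kz_k=[x_i,F^ky_i]$ tends to $x_i$ and lies in $W^u_\delta(F^ky_i)$. By \eqref{e.bowen}, the integrands of the last two terms are therefore $O(e^{-\kappa|t|})$, uniformly in $k$.

For fixed $t$ and large $k$ the integrand is $\rho_k(\varphi^tz_k)$, and
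\[
0\le\rho_k(\varphi^tz_k)\le\beta(\varphi^tz_k)\beta'(\varphi^tF^kz_k)\longrightarrow\beta(\varphi^ty_i)\beta'(\varphi^tx_i).
\]
The second inequality is an equality for $t$ near $0$. Thus the $i$th functional at $\rho_k$ tends to $0$ if $i\neq1$ and stays away from $0$ if $i=1$. Repeating the construction for each index gives a matrix that is invertible for large $k$.
\end{proof}

\begin{proposition}\label{p.nondeg}
If $X$ is smooth, then $X/\rho$ is nondegenerate at $p$ for a residual set of $\rho\in C^\infty(M)$ near $1$.
\end{proposition}

\begin{proof}
Choose any $Q^u,Q^s$ that are countable, $F$-invariant, and contain $p$ and infinitely many $F$-orbits. Let $d_0\ge\dim M/\gamma$. A \emph{pattern} consists of finitely many points of $Q^u$ and $Q^s$, of $k$ variables, of $N>d_0k$ integer combinations of symbols $\cl xy$ in these points and variables, and of an integer $m$. The points and variables are required to lie in $F^mB^u$ or $F^{-m}B^s$, as appropriate.

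There are countably many patterns. Replacing $\cl xy$ by $\Delta^\rho(F^{-m}x,F^my)$ turns each of them into a map $\Phi$ as in Lemma~\ref{l.count}. Take $\rho$ in all the resulting residual sets.

Suppose that $X/\rho$ had $N>d_0k$ independent null elements involving $k$ points outside $Q^u$ and $Q^s$. For large $m$ the corresponding functionals would vanish at $\rho$, and by Lemma~\ref{l.indep} they would be linearly independent. This contradicts the choice of $\rho$.
\end{proof}

\begin{proposition}\label{p.local}
There is $r_1>0$, independent of $p$ and locally uniform in $X$, with the following property. Let $X$ be nondegenerate at $p$, let $X_n\to X$ in the $C^1$-topology, and let $g_n$ be a homeomorphism of $\Lambda_n$ that commutes with the flow and fixes $p_n$. After passing to a subsequence and composing each $g_n$ with a power of $F_n$, we have $d(g_nx,x)\to0$ uniformly for $x\in\Lambda_n\cap B(p,r_1)$.
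\end{proposition}

\begin{proof}
Replace $g_n$ by $F_n^kg_n$, where $k\in\Z$ is least with $F_n^kg_n(B^s_n)\subset B_n^s$. Then $g_n(B^s_n)$ lies in $B^s_n$ but not in $F_n(B^s_n)$. Let $\Gamma_n^s$ be the graph of $g_n$ over $B^s_n$. Let $\Gamma^u_n$ be the component of $(p_n,p_n)$ in the intersection of the graph of $g_n$ with $B^u_n\times B^u_n$.

Pass to Hausdorff limits $\Gamma^s\subset B^s\times B^s$ and $\Gamma^u\subset B^u\times B^u$. The set $\Gamma^u$ is connected, contains $(p,p)$, and is mapped into itself by $F^{-1}\times F^{-1}$. The set $\Gamma^s$ is mapped into itself by $F\times F$. Its first projection contains a neighborhood of $p$ in $B^s$, and its second projection is not $\{p\}$.

For fixed $y\in B_n^s$, Lemma~\ref{l.cont} applies to the pairs $(x,y)$ with $(x,g_nx)\in\Gamma_n^u$. Passing to the limit and using the invariance of $\Gamma^u$ and $\Gamma^s$, we find that
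\begin{equation}\label{e.null}
\cl xy-\cl{x'}{y'}\ \text{ is null for all }(x,x')\in\Gamma^u\text{ and }(y,y')\in\Gamma^s .
\end{equation}

\emph{Step 1: The first projection of $\Gamma^u$ is not $\{p\}$.} Otherwise, for large $n$, the image under $g_n^{-1}$ of a path in $B^u_n$ starting at $p_n$ never reaches $\partial B_n^u$. Hence $\Gamma^u=\{p\}\times B^u$. Take $(y,y')\in\Gamma^s$ with $y'\ne p$. By \eqref{e.null}, $\cl{x'}{y'}$ is null for all $x'\in Q^u\cap B^u$. These elements span a group of infinite rank, contrary to nondegeneracy.

\emph{Step 2: $\Gamma^u$ lies in the graph of some $F^k$.} Let $N=8d_0+1$. By Step~1 and connectedness, the first projection of $\Gamma^u$ is uncountable. So there are $(x_j,x_j')\in\Gamma^u$, $1\le j\le N$, with the $x_j\neq p$ in distinct $F$-orbits. Choose also $(y_i,y_i')\in\Gamma^s$, $1\le i\le N$, with the $y_i\in Q^s\smallsetminus\{p\}$ in distinct $F$-orbits.

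The null elements $v_{ij}=\cl{x_j}{y_i}-\cl{x_j'}{y_i'}$ span a group of rank at most $3d_0N$. Each involves at most two generators, so at most $6d_0N$ generators occur in them with nonzero coefficient. The $N^2$ generators $\cl{x_j}{y_i}$ are distinct, so at most $6d_0N$ of the $v_{ij}$ are nonzero. For some $j$, therefore, $v_{ij}=0$ for more than $2d_0$ values of $i$. Then $x_j'=F^kx_j$ for a unique $k$, and $y_i'=F^ky_i$ for all these $i$.

Now let $(x,x')\in\Gamma^u$ be arbitrary. For these $i$ the elements $\cl x{y_i}-\cl{F^{-k}x'}{y_i}$ are null, and they involve at most two points outside $Q^u$ and $Q^s$. They are independent unless $x'=F^kx$. Nondegeneracy thus gives $x'=F^kx$.

\emph{Step 3: Convergence.} Let $B'\subset B^u$ be a disk about $p$ so small that $F^kB'$ lies in the interior of $B^u$. By Step~2, for large $n$ the image under $g_n$ of a path in $B_n'$ starting at $p_n$ never reaches $\partial B^u_n$. So $g_n(B_n')\subset B_n^u$, and $g_n\to F^k$ uniformly on $B'_n$.

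For $(y,y')\in\Gamma^s$, the element $\cl xy-\cl x{F^{-k}y'}$ is then null for every $x\in Q^u\cap B'$. As in Step~2, this gives $y'=F^ky$.

Replace $g_n$ by $F_n^{-k}g_n$. Since $g_n$ commutes with $F_n$, it now tends to the identity uniformly on $B^u_n$ and on $B^s_n$, in the leaf metrics. Lemma~\ref{l.cont} gives $g_n[x,y]=[g_nx,g_ny]$ for $x\in B^u_n$ and $y\in B^s_n$. Finally, the points $\varphi_n^t[x,y]$ with $|t|\le\delta$ cover $\Lambda_n\cap B(p,r_1)$ for a uniform $r_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.top}]
Smooth vector fields are $C^r$-dense. So it suffices to approximate a smooth $X$, in the $C^\infty$-topology, by one for which the conclusion holds on a $C^1$-neighborhood.

Choose periodic points $p_1,\dots,p_J\in\Lambda$ such that the balls $B(p_i,r_1)$ cover the basic sets in $\Lambda$. After a small time change, no other orbit in $\Lambda$ has the same least period as $\Oc(p_i)$. This condition is $C^1$-open, since only finitely many orbits have period below a given bound. By Proposition~\ref{p.nondeg} we may also assume that $X$ is nondegenerate at each $p_i$.

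Suppose that $X_n\to X$ in the $C^1$-topology and that $g_n$ is a commuting homeomorphism of $\Lambda_n$ which is not a time-$t$ map. It preserves the continuation of each $\Oc(p_i)$. By Proposition~\ref{p.local}, along a subsequence there are times $t_{n,i}$ such that $f_{n,i}=\varphi_n^{-t_{n,i}}g_n$ tends to the identity on $\Lambda_n\cap B(p_i,r_1)$. By commutation, it does so locally uniformly in the open set $V_i=\bigcup_t\varphi^tB(p_i,r_1)$. These sets cover $\Lambda$, because every orbit accumulates on a basic set.

Suppose that $V_i\cap V_j$ meets $\Lambda$, and put $t_n=t_{n,i}-t_{n,j}$, so that $\varphi_n^{t_n}f_{n,i}=f_{n,j}$. We claim that $t_n\to0$. Take a short arc in $V_i\cap V_j$ that lies in a strong unstable leaf of $\Lambda$. The image of its continuation under $f_{n,i}$ is a leafwise path of small diameter, so it lies in a local unstable manifold. If $t_n\to-\infty$ along a subsequence, then $f_{n,j}$ would shrink the arc to a point, which is impossible. By symmetry $t_n$ is bounded. If $t$ is a limit point of $(t_n)$, then $\varphi^t$ fixes the arc pointwise, so $t=0$.

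As $\Lambda$ is connected, it follows that $f_{n,1}\to\id$ uniformly on $\Lambda_n$. We finish with the discreteness argument of \cite{Walters,BFH}. For large $n$, \ref{H.exp} gives $f_{n,1}(x)=\varphi_n^{\tau(x)}(x)$ with $\tau$ small, continuous and flow-invariant. The function $\tau$ is constant on each basic set, and it takes all its values on basic sets. Since $\Lambda_n$ is connected, $\tau$ is constant. So $g_n$ is a time-$t$ map, a contradiction.
\end{proof}

\section{Centralizers for Axiom A flows without cycles}\label{s.main}
We begin with an outline of the proof of Theorem~\ref{t.main}. Subsections~\ref{ss.basins} and~\ref{ss.glue} reduce it to the stable manifold of one fixed or periodic point $p$ in each attractor. The $C^1$-centralizer of a generic contraction can be infinite-dimensional, so the simultaneous linearization used in \cite{PY,BFH} is not available.

Instead, Subsection~\ref{ss.linear} constructs translations along the most contracted direction of $W^s(p)$, which every symmetry normalizes. This splits the centralizer into a part seen in a compact Lie group and a part that commutes with the translations. Subsection~\ref{ss.perturb} eliminates both by perturbation. The division into a compact and a noncompact part follows Palis and Yoccoz \cite{PY}. Subsection~\ref{ss.sharp} proves Theorem~\ref{t.sharp}.

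Fix $\alpha\in(0,1)$ and $X\in\Hyp^\infty(M)$. A \emph{perturbation} is an arbitrarily $C^\infty$-small change of $X$. A property holds \emph{robustly} if it holds for all vector fields in a $C^{1+\alpha}$-neighborhood of $X$. Finitely many robust properties can be arranged one after another.

We must make $\Cent^1$ robustly trivial by a perturbation. By Theorem~\ref{t.top} we may assume that $X$ is not Anosov, so its basic sets have empty interior.

\subsection{Marking the attractors and repellers}\label{ss.basins}
In each attractor and repeller, mark a fixed or periodic point. After a perturbation the following hold robustly.
\begin{itemize}
\item Each marked periodic orbit is the only orbit with its least period, and the trace of $DX$ takes distinct values at the fixed points. Hence every $g\in\Cent^1$ preserves each marked orbit, each attractor and repeller, and each of their basins.
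\item On each attractor and repeller, every $g\in\Cent^1$ agrees with a time-$t$ map (Theorem~\ref{t.top}).
\item At the marked point $p$ of an attractor, $E^s(p)=E_1\oplus\dots\oplus E_l$, where each $E_j$ is $\R$ or $\C$. The derivative of $F=\varphi^T$ acts on $E_j$ by a scalar $\lambda_j$, which is nonreal if $E_j=\C$, and $|\lambda_1|<\dots<|\lambda_l|<1$. The same holds at the repellers with time reversed.
\end{itemize}
Here $T$ is the least period of $p$, or a small positive number if $p$ is fixed.

\subsection{From the basins to the manifold}\label{ss.glue}
The substance of the proof is the following statement.

\begin{proposition}\label{p.basin}
Let $A$ be an attractor. After a perturbation, robustly, every $g\in\Cent^1$ agrees with a time-$t$ map on $W^s(A)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Apply Proposition~\ref{p.basin} to each attractor. For a nearby vector field and $g\in\Cent^1$ we have $g=\varphi^{t_A}$ on $W^s(A)$. The derivatives of these two maps also agree on $\overline{W^s(A)}$.

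If $x\in\overline{W^s(A)}\cap\overline{W^s(A')}$, then $\varphi^{t_A-t_{A'}}$ fixes $x$ and has derivative $\id$ there. All fixed points and periodic orbits are hyperbolic and $\dim M\ge2$, so $t_A=t_{A'}$. The finitely many closed sets $\overline{W^s(A)}$ cover the connected manifold $M$, so all $t_A$ coincide.
\end{proof}

From now on we fix an attractor $A$ with marked point $p$, and put
\[
G=\{g\in\Cent^1\mid gp=p\}.
\]
Every element of $\Cent^1$ is an element of $G$ composed with a time-$t$ map. For $g\in G$, the derivative $Dg(p)$ commutes with $DF(p)$, so it acts on $E_j$ by a scalar $a_j(g)$.

\subsection{Asymptotic linearization}\label{ss.linear}
Identify a neighborhood of $p$ in $W^s(p)$ with a closed ball $B_r$ in $E^s(p)$, using the norm $\max_j|v_j|$. These charts can be chosen to vary continuously in the $C^1$-topology with the vector field, and so that $F$ has uniformly bounded $C^{1+\alpha}$-norm. For $x,y\in W^s(p)$ and $e\in E_j$, write
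\[
(x,y)\sim_je\quad\text{if}\quad F^ky-F^kx=\lambda_j^ke+o(|\lambda_j|^k)\text{ as }k\to\infty .
\]
If $(x,y)\sim_je$ and $(y,z)\sim_je'$, then $(x,z)\sim_je+e'$. Since $g\in G$ is $C^1$ and commutes with $F$,
\begin{equation}\label{e.equiv}
(x,y)\sim_je\quad\Longrightarrow\quad(gx,gy)\sim_ja_j(g)e .
\end{equation}
The next lemma is a form of Levinson's asymptotic theorem for difference equations \cite{BL}. We include the proof because we need uniformity. Let $E_{<j}=E_1\oplus\dots\oplus E_{j-1}$.

\begin{lemma}\label{l.levinson}
For small $r$ there are, robustly, linear maps $S(x,y)$ of $E^s(p)$ with $\|S-\id\|\le1/2$, continuous in $x,y\in B_r$ and in the vector field, such that for $e\in E_j$
\begin{align*}
(x,y)\sim_je&\iff S(x,y)^{-1}(y-x)\in e+E_{<j},\\
DF^k(x)v=\lambda_j^ke+o(|\lambda_j|^k)&\iff S(x,x)^{-1}v\in e+E_{<j}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\lambda=DF(0)$. The sequence $w_k=F^ky-F^kx$ solves $w_{k+1}=(\lambda+\Omega_k)w_k$, where $\lambda+\Omega_k$ is the average of $DF$ over the segment from $F^kx$ to $F^ky$. When $y=x$, the sequence $DF^k(x)v$ solves this equation. We have $\|\Omega_k\|\le C'r^\alpha\nu^k$ with uniform $C'$ and $\nu<1$.

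Let $P$ be the coordinate projection to $E_{<j}$, and for $e\in E_j$ consider the equation
\[
w_k=\lambda_j^ke+\sum_{0\le i<k}\lambda^{k-1-i}P\,\Omega_iw_i-\sum_{i\ge k}\lambda^{k-1-i}(\id-P)\,\Omega_iw_i .
\]
In the norm $\sup_k|\lambda_j|^{-k}|w_k|$, the two sums define an operator of norm $O(r^\alpha)$ that depends continuously on the parameters. So there is a unique solution. It solves the difference equation, and it satisfies $w_k=\lambda_j^ke+o(|\lambda_j|^k)$ and $w_0=e+O(r^\alpha|e|)$.

Set $S(x,y)e=w_0$ and extend linearly. Then $\|S-\id\|\le1/2$ for small $r$. Every solution of the difference equation is a sum of $l$ solutions of the above kind, one for each $j$, and the last nonzero summand determines its asymptotics.
\end{proof}

We record what this gives. For $x,y\in B_r$, the relation $(x,y)\sim_je$ implies $|e|\le2|y-x|$. If $x\ne y$, it holds for some $j$ and some $e\ne0$. Conversely, if $e\in E_j$ and $|x|,|e|\le r/3$, Brouwer's theorem gives a solution $y$ of $y=x+S(x,y)e$. Then $(x,y)\sim_je$ and $|y-x|\le\frac32|e|$. For $j=1$ such a $y$ is unique, because $(y,y')\sim_10$ forces $y=y'$. We obtain three structures, all continuous in the points and in the vector field.

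\emph{Translations.} The rule $(x,h^sx)\sim_1s$ defines a free action $h$ of $E_1$ on $W^s(p)$; existence for all $x$ and $s$ follows by applying powers of $F$. By \eqref{e.equiv},
\begin{equation}\label{e.normalize}
g\circ h^s=h^{a_1(g)s}\circ g\qquad(g\in G).
\end{equation}
Let $L=\{h^sp\mid s\in E_1\}$.

\emph{Flags.} For $x\in B_r$ let $V_j(x)=S(x,x)E_{<j+1}\subset E^s(x)$. For $v\in V_j(x)$ let $\ell_j(v)$ be the $E_j$-component of $S(x,x)^{-1}v$, so that $\ker\ell_j=V_{j-1}$. If $g\in G$ and $x,gx\in B_r$, then $Dg\,V_j(x)=V_j(gx)$ and $\ell_j\circ Dg=a_j(g)\ell_j$.

\emph{The slowest coordinate.} The rule $(p,x)\sim_l\chi(x)$ defines $\chi\colon W^s(p)\to E_l$, and $\chi\circ g=a_l(g)\chi$ for $g\in G$.

Hartman \cite{Hartman} proved that a $C^2$ contracting map or flow is $C^1$-conjugate to its linear part. For smooth $X$, in such coordinates, $h^s$ is the translation by $s$ and $\chi$ is the projection to $E_l$. In particular $h$ and $\chi$ are then $C^1$, the orbits of $h$ are closed in $W^s(p)$ and tangent to $V_1$, and $\chi\ne0$ on an open dense set.

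\begin{lemma}[No small subgroups]\label{l.small}
Let $0<r'\le r/2$ and $g\in G$. Suppose that $g^mx\in B_r$ and $|g^mx-x|\le r'/4$ for all $m\in\Z$ and $x\in B_{r'}$. Then $g=\id$ on $W^s(A)$.
\end{lemma}

\begin{proof}
Take $e\in E_j$ with $|e|=r'/2$ and $x\in B_{r'}$ with $(p,x)\sim_je$. Then $(x,g^mx)\sim_j(a_j(g)^m-1)e$, so $|a_j(g)^m-1|\le1$ for all $m\in\Z$. Hence $a_j(g)=1$ for every $j$.

If $gx\ne x$ for some $x\in B_{r'}$, then $(x,gx)\sim_je$ for some $j$ and $e\ne0$. By \eqref{e.equiv}, $(x,g^mx)\sim_jme$, so $|me|\le r'/2$ for all $m$. This is absurd. So $g$ is the identity on $B_{r'}$, hence on $W^{cs}(p)$, which is dense in $W^s(A)$.
\end{proof}

\subsection{Perturbations in the basin of an attractor}\label{ss.perturb}
The flow acts freely and properly on $W^s(A)\smallsetminus A$. So a point of this set lies on a transversal disk $\Sigma$ whose saturation is a tube $\R\times\Sigma$ with $X=\partial_t$. The tube can be taken to avoid the orbits of any compact subset of $W^s(A)\smallsetminus A$ that misses the given orbit. Let
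\[
\Psi(t,y)=(t+\sigma(y),\psi(y))
\]
be close to the identity and equal to it near $\R\times\partial\Sigma$. Push $X$ forward by a diffeomorphism of the tube that is close to $\id$, equals $\id$ for $t\le-2$ and near the boundary, and equals $\Psi$ for $t\ge-1$. This changes $X$ only in $[-2,-1]\times\Sigma$. We call it an \emph{upstream perturbation}, and a \emph{time shift} if $\psi=\id$.

Near $\{0\}\times\Sigma$, everything defined by forward orbits is unchanged. This applies to $h$, $V_j$, $\ell_j$, and the bracket and temporal distance of $A$. Everything defined by backward orbits, such as the basins of the repellers and their unstable leaves, is replaced by its image under $\Psi$.

\begin{lemma}\label{l.escape}
Given $s\in E_1\smallsetminus\{0\}$, there is a perturbation, supported away from $\Oc(p)$, after which $h^sp$ lies in the basin of a repeller.
\end{lemma}

\begin{proof}
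Let $z=h^sp$. If $z\notin A$, an upstream perturbation works, because the basins of the repellers have dense union. So let $z\in A$, in which case $A$ is nontrivial. It suffices to move $h^sp$ off the attractor.

Let $k$ be large and $z'=F^kz$. The orbit of $z$ is not periodic and converges to $\Oc(p)$. So the arc $\varphi^{[-2,-1]}(z')$ has a flow box that avoids $\Oc(p)$ and meets the forward orbit of $z$ only in this arc. Fix a bump function $b$ on $(-2,-1)$ with integral $1$. For $v\in E^s(z')$ choose a smooth vector field $Z_v$, supported in the box and linear in $v$, with
\[
Z_v(\varphi^tz')=-b(t)D\varphi^tv\quad(-2\le t\le-1),\qquad\|Z_v\|_{C^0}\le C'|v|,
\]
where $C'$ does not depend on $k$.

For $X+Z_v$ the forward orbit of $z'$ is unchanged. So the new point $h^sp$ is the time-$(-kT)$ image $z(v)$ of $z'$. Put $u=D\varphi^{-kT}v\in E^s(z)$. In a chart at $z$ the variational equation gives
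\[
z(v)=z+u+o(|u|),\qquad\text{while}\qquad\|Z_v\|_{C^0}\le C'e^{-\kappa kT}|u| .
\]

Suppose that $z(v)$ lies in the continuation of $A$ for all small $v$. By \ref{H.stab} there is a continuous map $u\mapsto x(u)\in A$ with $x(0)=z$, such that the local orbit of $x(u)$ passes within $CC'e^{-\kappa kT}|u|$ of $z(v)$. For small $w\in E^{cu}(z)$, let $\Theta(u,w)$ be the point with $E^{cu}(z)$-coordinate $w$ on the local weak unstable manifold of $x(u)$.

The map $\Theta$ is continuous and takes values in $A$. The tangent spaces of these manifolds tend to $E^{cu}(z)$ as $(u,w)\to0$. So if we take $k$ large and then $\epsilon$ small,
\[
|\Theta(u,w)-z-(u,w)|\le\epsilon/2\quad\text{whenever }|(u,w)|\le\epsilon .
\]
By Brouwer's theorem the image of $\Theta$ contains a neighborhood of $z$. This is impossible, as $A$ has empty interior.
\end{proof}

The basin of a trivial repeller $R$ with marked point $q$ carries a \emph{phase} $\theta$. If $q$ has least period $T'$, then $\theta(x)\in\R/T'\Z$ is defined by $x\in W^u(\varphi^{\theta(x)}q)$. If $q$ is fixed, let $\chi_q$ be the slowest coordinate at $q$ for the reversed flow, and let $\mu$ be the least real part of an eigenvalue of $DX(q)$. We then put $\theta=\mu^{-1}\log|\chi_q|$ where $\chi_q\ne0$. In both cases $\theta$ is continuous in the point and the vector field, it is locally H\"older for smooth $X$, and
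\begin{equation}\label{e.phase}
\theta\circ\varphi^t=\theta+t,\qquad\theta\circ g-\theta\text{ is constant for each }g\in\Cent^1 .
\end{equation}

In the next two propositions we assume:
\begin{enumerate}[label=($*$)]
\item\label{star} Either $A$ is nontrivial, or for all vector fields $C^\infty$-close to $X$ the set $L$ meets the basin of no nontrivial repeller.
\end{enumerate}

\subsubsection{The compact part}
Let $E_1^*=E_1\smallsetminus\{0\}$. The values of $a_1$ on the time-$t$ maps in $G$ form a closed cocompact subgroup of $E_1^*$. It is $\lambda_1^\Z$ if $p$ is periodic, and a one-parameter subgroup if $p$ is fixed. The quotient $K$ is a compact abelian Lie group. In logarithmic coordinates we identify it with a fixed group, continuously in the vector field.

Let $\bar a\colon G\to K$ be induced by $a_1$. By \eqref{e.normalize}, for $s,s'\in E_1^*$ the points $h^sp$ and $h^{s'}p$ lie on the same orbit exactly when $s$ and $s'$ agree in $K$.

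\begin{proposition}\label{p.compact}
Assume \ref{star}. After a perturbation, $\bar a(G)=\{1\}$ robustly.
\end{proposition}

\begin{proof}
For a torsion element $c\ne1$ of $K$, let $\mathcal B_c$ be the set of smooth $Y$ near $X$ for which there are $X_n\to Y$ in the $C^{1+\alpha}$-topology and $g_n\in G_n$ with $\bar a(g_n)\to c$. This set is closed.

It suffices to show that each $\mathcal B_c$ is nowhere dense. Indeed, there are countably many $c$, so by Baire's theorem we can then perturb $X$ out of all $\mathcal B_c$. Suppose that after this there were $X_n\to X$ with $\bar a(G_n)\ne\{1\}$. A Hausdorff limit of the closures of these groups is a closed subgroup of $K$. It is nontrivial because $K$ has no small subgroups, so it contains a torsion element $c\ne1$. Then $X\in\mathcal B_c$, a contradiction.

So fix $c$ and a vector field in $\mathcal B_c$, again called $X$. Choose a representative $a\in E_1^*$ of $c$ and a small $s\ne0$, and put
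\[
z_i=h^{a^is}p\qquad(i=0,1,2).
\]
The orbit of $z_1$ contains neither $z_0$ nor $z_2$. All perturbations below are supported away from $\Oc(p)$, so $a$ continues to represent $c$. If $(X_n,g_n)$ shows that $X\in\mathcal B_c$, we compose $g_n$ with time-$t$ maps so that $a_1(g_n)\to a$. Then
\begin{equation}\label{e.zi}
z_{i,n}:=g_n^i(h^s_np_n)\longrightarrow z_i .
\end{equation}

By Lemma~\ref{l.escape}, applied three times, we may assume that each $z_i$ lies in the basin of a repeller. If these repellers are not all the same, \eqref{e.zi} is impossible and $X\notin\mathcal B_c$. Otherwise call the repeller $R$. If $R$ is nontrivial, then so is $A$ by \ref{star}. In that case let $s_A$ and $s_R$ be the dimensions of $E^s$ on $A$ and on $R$.

\textbf{Case 1: $R$ is trivial.} After upstream perturbations, $\theta$ is defined at each $z_i$. By \eqref{e.phase} and \eqref{e.zi}, $X\in\mathcal B_c$ implies
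\begin{equation}\label{e.second}
\theta(z_0)-2\theta(z_1)+\theta(z_2)=0 .
\end{equation}
A time shift in a tube about $\Oc(z_1)$ changes only the middle term, and so it destroys this identity.

\textbf{Case 2: $R$ is nontrivial and $s_R<s_A$.} We construct a substitute for the phase. For $z\in W^u(R)$ the space $E^{cu}(z)$ has codimension $s_R$. Let $\tau$ be the linear form on it with kernel $E^u(z)$ and $\tau(X)=1$. Let $j$ be least with $\dim V_j>s_R$.

An upstream perturbation can move $E^u(z_i)$ to any nearby subspace, and $X(z_i)\notin V_j(z_i)$. We may therefore assume that at each $z_i$
\[
V_{j-1}\cap E^{cu}=\{0\},\qquad V_j+E^{cu}=TM,\qquad I:=V_j\cap E^{cu}\not\subset E^u .
\]
These conditions are open. Where they hold, the function
\[
\theta(z)=\log\max_{0\ne v\in I}\frac{|\tau(v)|}{|\ell_j(v)|}
\]
is continuous in $z\in B_r$ and in the vector field. It satisfies $\theta(gz)=\theta(z)-\log|a_j(g)|$ for $g\in G$. So $X\in\mathcal B_c$ again implies \eqref{e.second}.

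A time shift at $z_1$ with $\sigma(z_1)=0$ keeps $I$ and $\ell_j$, and it replaces $\tau$ by $\tau-d\sigma$. Since $X(z_1)\notin I$, we can take $d\sigma=\epsilon\tau$ on $I$. This changes only $\theta(z_1)$ and destroys \eqref{e.second}.

\textbf{Case 3: $R$ is nontrivial and $s_R\ge s_A$.} Now $\dim E^u(z_i)+\dim E^{cs}(z_i)\le\dim M$. After upstream perturbations, $E^u(z_i)\cap E^{cs}(z_i)=\{0\}$ for $i=0,1$.

The map $\pi(x)=[x,p]\in W^u_\delta(p)$ sends $z_i$ to $p$, and its fibers are local weak stable manifolds. So $\pi$ is injective on small closed disks $D_i\subset W^u(z_i)$ about $z_i$. We take $D_0$ and $D_1$ so small that no orbit meets both and no orbit meets $D_0$ twice.

On $A_n$ the map $g_n$ is a time-$t$ map that fixes $p_n$, so it equals some $F_n^{k_n}$ there. We show that a perturbation excludes all sequences with $k_n\le0$. This exclusion is an open condition. A second perturbation then excludes $k_n\ge0$, by the same argument with $g_n$ inverted and $z_0,z_1$ exchanged.

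Choose an arc $\gamma\subset D_0$ from $z_0$ to a point $x\ne z_0$, so short that $\pi(\gamma)$ lies in a ball $W^u_\epsilon(p)$ disjoint from $\pi(\partial D_1)$. Suppose that $k_n\le0$. Approximate $\gamma$ by arcs $\gamma_n\subset W^u(z_{0,n})$ starting at $z_{0,n}$, and $D_1$ by disks $D_{1,n}\subset W^u(z_{1,n})$ about $z_{1,n}$. As long as the path $g_n\gamma_n$ stays in $D_{1,n}$, Lemma~\ref{l.cont} gives
\[
\pi_n\circ g_n=F_n^{k_n}\circ\pi_n\quad\text{and}\quad\Delta_n(g_n(\cdot),p_n)=\Delta_n(\cdot,p_n)
\]
along $\gamma_n$. The first identity shows that for large $n$ the path never reaches $\partial D_{1,n}$. In the limit we obtain a point $x'\in D_1$ with
\begin{equation}\label{e.case3}
\pi(x')\in\{p\}\cup\{F^{-k}\pi(x)\mid k\ge0\}\quad\text{and}\quad\Delta(x',p)=\Delta(x,p).
\end{equation}

Only countably many $x'\in D_1$ satisfy the first condition. Make a time shift in a tube about $\Oc(x)$ that avoids $z_0$ and $D_1$. It slides $\gamma$ along orbits. So it changes neither $\pi(\gamma)$, nor $D_1$, nor the values of $\pi$ and $\Delta(\cdot,p)$ on $D_1$. It replaces $x$ by $\varphi^{\sigma(x)}x$, and hence $\Delta(x,p)$ by $\Delta(x,p)-\sigma(x)$. For all but countably many small values of $\sigma(x)$, \eqref{e.case3} has no solution.
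\end{proof}

\subsubsection{The noncompact part}
Let $G'=\{g\in G\mid a_1(g)=1\}$. By \eqref{e.normalize}, its elements commute with $h$ and fix $L$ pointwise. We will recognize a point by the values of a phase along its $h$-orbit, in the manner of delay embeddings \cite{Takens}.

\begin{proposition}\label{p.noncompact}
Assume \ref{star}. After a perturbation, robustly, every $g\in G'$ is the identity on $W^s(A)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l.escape} we may assume that $w=h^{s_0}p$ lies in the basin of a repeller $R$, for some small $s_0\ne0$.

\emph{Step 1: An invariant phase near $w$.} We find a small flow box $B$ about $w$ and a function $\theta\colon B\to\R$ with $\theta\circ\varphi^t=\theta+t$ locally. It will be continuous in the vector field and H\"older for smooth fields. Robustly, it will satisfy the following.
\begin{equation}\label{e.paths}
\parbox{0.8\textwidth}{If $g\in G'$, and a path from $w$ and its $g$-image both stay in $B$, then $\theta\circ g=\theta$ along the path.}
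\end{equation}
If $R$ is trivial, perturb so that its phase is defined at $w$, and lift the phase to $\R$ near $w$ if necessary. Then \eqref{e.paths} follows from \eqref{e.phase} and $gw=w$.

Let $R$, and hence $A$, be nontrivial. After an upstream perturbation, $V_1(w)\not\subset E^{cu}(w)$. Then a short arc of $L$ through $w$ is robustly not contained in one local weak unstable plaque, so it meets uncountably many plaques. Only countably many plaques belong to the unstable manifolds of periodic orbits. So some $w'\in L\cap W^u(R)$ has no periodic point in $W^u(w')$.

Any $g\in G'$ equals some $\varphi^t$ on $R$. It fixes $w'$, and $W^u(w')$ meets $R$, so $\varphi^t$ preserves $W^u(w')$. If $t\neq0$, the contraction principle gives a periodic point in this leaf. Therefore $g=\id$ on $R$.

Choose a large $t_0$ and a point $q\in R$, continuous in the vector field, with $\varphi^{-t_0}w\in W^u_{\eta/4}(q)$. Put $\theta(x)=\Delta^R(\varphi^{-t_0}x,q)$, where $\Delta^R$ is the temporal distance of $R$ for the reversed flow. Lemma~\ref{l.cont} gives \eqref{e.paths}.

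\emph{Step 2: Separating points.} We may assume that $B$ lies well inside $(-1,1)\times\Sigma$, for a thin tube about $\Oc(w)$ with projection $\pr$ to $\Sigma$. Choose a small closed disk $D\subset W^s(p)$ about $w$ and $\epsilon>0$ such that $h^sD\subset\operatorname{int}B$ for $|s|\le\epsilon$. We arrange that
\begin{equation}\label{e.separate}
x,y\in D\text{ and }\theta(h^sx)=\theta(h^sy)\text{ for all }|s|\le\epsilon\quad\Longrightarrow\quad x=y .
\end{equation}
A time shift keeps $D$ and $h$, and it replaces $\theta$ by $\theta-\sigma\circ\pr$, up to a constant. Distinct points with the same projection are separated by $\theta$ itself. So let $\pr x\ne\pr y$.

Suppose that $s\mapsto\pr(h^sx)$ is constant near $0$. Then $E_1=\R$ and the $h$-orbit of $x$ contains an orbit arc. This forces $p$ to be a fixed point. The $h$-orbit of $x$ is then closed and flow-invariant, so it is $L$. In this situation $L\cap B$ lies in $\Oc(w)$, so the same cannot also happen for $y$.

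After exchanging $x$ and $y$ if necessary, $\pr(h^sx)$ thus takes infinitely many values for $s$ near $0$. For any $N$ there are then small $s_1,\dots,s_N$, in a fixed countable dense subset of $E_1$, such that the points $\pr(h^{s_i}x)$ are distinct from each other and from all $\pr(h^{s_j}y)$. The affine map
\[
\sigma\mapsto\big((\theta-\sigma\circ\pr)(h^{s_i}x)-(\theta-\sigma\circ\pr)(h^{s_i}y)\big)_{i=1}^N
\]
is then onto $\R^N$, and it is H\"older in $(x,y)$ with an exponent independent of $N$. Take $N$ large and apply Lemma~\ref{l.count} for each of the countably many tuples $(s_i)$. This gives \eqref{e.separate} for a residual set of small $\sigma$.

\emph{Step 3: Conclusion.} Let $X_n\to X$ in the $C^{1+\alpha}$-topology and $g_n\in G_n'$. Let $D'\subset\operatorname{int}D$ be a smaller closed disk about $w$. We claim that $g_n\to\id$ uniformly on $D_n'$ in the leaf metric.

If not, take $\epsilon'>0$ small. Since $g_nw_n=w_n$, along a subsequence there is a path in $D'_n$ from $w_n$ to a point $x_n$ at which the displacement of $g_n$ first equals $\epsilon'$. The image of this path lies in $D_n$. For $|s|\le\epsilon$, prolong the path by $t\mapsto h_n^{ts}x_n$, $0\le t\le1$. As $g_n$ commutes with $h_n$, \eqref{e.paths} gives $\theta_n(h_n^sg_nx_n)=\theta_n(h_n^sx_n)$. A limit of the pairs $(x_n,g_nx_n)$ then contradicts \eqref{e.separate}.

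Conjugating by $h_n^{s_0}$ shows that $g_n\to\id$ uniformly on a fixed ball $B_{r'}$ about $p_n$. The sequence was arbitrary. So, robustly, every element of the group $G'$ moves the points of $B_{r'}$ by at most $r'/4$, and Lemma~\ref{l.small} applies.
\end{proof}

\subsubsection{Proof of Proposition~\ref{p.basin}}
Assume \ref{star}. By Proposition~\ref{p.compact}, after a perturbation every $g\in\Cent^1$ is robustly an element of $G'$ composed with a time-$t$ map. Proposition~\ref{p.noncompact} then gives the conclusion. This covers all nontrivial attractors. Reversing time, we may assume that the conclusion also holds robustly on the basins of all nontrivial repellers.

It remains to treat a trivial $A$ for which \ref{star} fails. After a perturbation, some point $w=h^{s_0}p$ with $s_0\ne0$ lies robustly in the basin of a nontrivial repeller $R$. Given $g\in\Cent^1$, compose it with a time-$t$ map so that $g=\id$ on $W^u(R)$.

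Since $g$ preserves $\Oc(p)$ and fixes $w\in W^s(p)$, it fixes $p$. Then \eqref{e.normalize} gives $a_1(g)=1$, so $g$ commutes with $h^{s_0}$. As $g$ is the identity near $w$, it is the identity near $p$ in $W^s(p)$, and hence on $W^s(A)$. This proves Proposition~\ref{p.basin}, and with it Theorem~\ref{t.main}.\qed

\subsection{Proof of Theorem~\ref{t.sharp}}\label{ss.sharp}
Let $\mathcal N$ consist of the vector fields on $S^2$ whose nonwandering set is one hyperbolic sink and one hyperbolic source, both with nonreal eigenvalues. This set is nonempty and $C^1$-open.

(1) We adapt the cancellation of the Mather invariant in \cite{BCVW}. After a $C^1$-small change, $X\in\mathcal N$ is smooth and has the form $\dot z=\mu z$ in a smooth complex coordinate near each pole, with $\mu$ depending on the pole. Extend both coordinates by the flow and write $z=e^{\mu t+iy}$. This gives two identifications of the complement of the poles with $\R\times S^1$, in both of which $X=\partial_t$.

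The transition from the source coordinates to the sink coordinates has the form $\Psi(t,y)=(t+\sigma(y),\psi(y))$. After replacing one coordinate by its complex conjugate if necessary, $\psi$ preserves orientation. So there is a smooth family $(\Psi_u)_{u\in\R}$ of diffeomorphisms of this form, with $\Psi_u=\Psi$ for $u\le0$ and $\Psi_u=\id$ for $u\ge1$. For small $\epsilon>0$ the map
\[
H(t,y)=\Psi_{\epsilon t}(t,y)
\]
is a proper local diffeomorphism of degree one, hence a diffeomorphism.

In the sink coordinates put $X'=H_*\partial_t$. The difference $X'-X$ has compact support in a half-cylinder $\{t\ge-C'\}$ that does not depend on $\epsilon$. Its coefficients with respect to $\partial_t$ and $\partial_y$ are $O(\epsilon)$ in the $C^1$-norm of the cylinder. In the coordinate $z$ these two fields are $\mu z$ and $iz$, and the gradients of $t$ and $y$ are $O(1/|z|)$. Hence $\|X'-X\|_{C^1}=O(\epsilon)$ on $S^2$.

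The conjugates by $H$ of the rotations $(t,y)\mapsto(t,y+c)$ commute with $X'$. Near each pole they are the rotations in the coordinate of that pole. So they define an effective smooth circle action on $S^2$.

(2) If $X\in\mathcal N$ is $C^2$, then by \cite{Hartman} both coordinates exist without perturbation and are $C^1$. Let $g(t,y)=(t+\tau(y),y)$ with $\tau$ nonconstant and $C^1$. This map commutes with the flow and is not a time-$t$ map. At either pole, $g$ and $g^{-1}$ have the form $z\mapsto e^{\mu\tilde\tau(y)}z$ with $\tilde\tau$ of class $C^1$, so they have bounded derivative. Thus $g$ is bi-Lipschitz. The analogous construction on the circle is folklore; see \cite{Navas}.\qed

\begin{thebibliography}{99}
\bibitem{BFH} L. Bakker, T. Fisher and B. Hasselblatt, \emph{Centralizers of hyperbolic and kinematic-expansive flows}, Math. Res. Rep. \textbf{2} (2021), 21--44; arXiv:1903.10948.
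\bibitem{BG} T. Barthelm\'e and A. Gogolev, \emph{Centralizers of partially hyperbolic diffeomorphisms in dimension 3}, Discrete Contin. Dyn. Syst. \textbf{41} (2021), 4477--4484.
\bibitem{BL} Z. Benzaid and D. A. Lutz, \emph{Asymptotic representation of solutions of perturbed systems of linear difference equations}, Stud. Appl. Math. \textbf{77} (1987), 195--221.
\bibitem{BCVW} C. Bonatti, S. Crovisier, G. Vago and A. Wilkinson, \emph{Local density of diffeomorphisms with large centralizers}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 925--954.
\bibitem{BCW} C. Bonatti, S. Crovisier and A. Wilkinson, \emph{The $C^1$ generic diffeomorphism has trivial centralizer}, Publ. Math. IH\'ES \textbf{109} (2009), 185--244.
\bibitem{BR} R. Bowen and D. Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. \textbf{29} (1975), 181--202.
\bibitem{Fisher} T. Fisher, \emph{Trivial centralizers for Axiom A diffeomorphisms}, Nonlinearity \textbf{21} (2008), 2505--2517.
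\bibitem{FH} T. Fisher and B. Hasselblatt, \emph{Hyperbolic flows}, European Mathematical Society, 2019.
\bibitem{FH22} T. Fisher and B. Hasselblatt, \emph{Accessibility and centralizers for partially hyperbolic flows}, Ergodic Theory Dynam. Systems \textbf{42} (2022); arXiv:2007.04352.
\bibitem{GRH} A. Gogolev and F. Rodriguez Hertz, \emph{Smooth rigidity for codimension one Anosov flows}, arXiv:2112.01595.
\bibitem{Hartman} P. Hartman, \emph{On local homeomorphisms of Euclidean spaces}, Bol. Soc. Mat. Mexicana \textbf{5} (1960), 220--241.
\bibitem{Kopell} N. Kopell, \emph{Commuting diffeomorphisms}, Proc. Sympos. Pure Math. \textbf{14}, Amer. Math. Soc., 1970, 165--184.
\bibitem{LOS} M. Leguil, D. Obata and B. Santiago, \emph{On the centralizer of vector fields: criteria of triviality and genericity results}, arXiv:1810.05085.
\bibitem{Navas} A. Navas, \emph{Three remarks on one dimensional bi-Lipschitz conjugacies}, arXiv:0705.0034.
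\bibitem{Obata} D. Obata, \emph{Symmetries of vector fields: the diffeomorphism centralizer}, arXiv:1903.05883.
\bibitem{PY} J. Palis and J.-C. Yoccoz, \emph{Rigidity of centralizers of diffeomorphisms}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989), 81--98.
\bibitem{Pilyugin} S. Yu. Pilyugin, \emph{Shadowing in dynamical systems}, Lecture Notes in Math. \textbf{1706}, Springer, 1999.
\bibitem{RV} J. Rocha and P. Varandas, \emph{The centralizer of $C^r$-generic diffeomorphisms at hyperbolic basic sets is trivial}, Proc. Amer. Math. Soc. \textbf{146} (2018), 247--260.
\bibitem{Sad} P. Sad, \emph{Centralizers of vector fields}, Topology \textbf{18} (1979), 97--104.
\bibitem{Smale} S. Smale, \emph{Mathematical problems for the next century}, Math. Intelligencer \textbf{20} (1998), 7--15.
\bibitem{Takens} F. Takens, \emph{Detecting strange attractors in turbulence}, Lecture Notes in Math. \textbf{898}, Springer, 1981, 366--381.
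\bibitem{Walters} P. Walters, \emph{Homeomorphisms with discrete centralizers and ergodic properties}, Math. Systems Theory \textbf{4} (1970), 322--326.
\end{thebibliography}

\end{document}
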